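\documentclass[10pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\GG}{\mathbb G}
\newcommand{\VV}{\mathbb V}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\Ch}{\mathcal C^h}
\newcommand{\Sh}{\mathcal S^h}
\newcommand{\Tan}{\mathrm{Tan}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{On rectifiable sets in Carnot groups:\\ representation through a packing inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph*{Abstract}
We give a short proof of the representation theorem of Antonelli and Merlo. For a set of finite $h$-dimensional measure in a Carnot group, this theorem states that $\mathscr P$-rectifiability with complemented tangents, uniqueness and flatness of Preiss's tangents on complemented subgroups, and coverability by intrinsically differentiable graphs with complemented tangents are equivalent. It also states that they imply unit density for the centered Hausdorff measure.

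The proof rests on one packing inequality for balls centered on a flat set. Used once, it produces the graphs. Used a second time, it gives the density.

The same argument adds a fourth equivalent condition: the existence almost everywhere of a complemented approximate tangent subgroup, with no assumption on the lower density.

\section{Introduction}

A subset of $\mathbb R^n$ of finite $h$-dimensional measure is rectifiable when countably many Lipschitz graphs cover almost all of it. This global property can be recognized by blowing up at typical points, either through approximate tangent planes or through tangent measures, and it forces the density to exist. See \cite{Fed,Mat95,Pre}.

The study of these questions in a Carnot group $\GG$ goes back to \cite{FSSC01}. The planes are now the homogeneous subgroups, and the graphs are the intrinsic graphs of \cite{FS}, which are defined with respect to a splitting $\GG=\WW\cdot\LL$. Two Euclidean tools are lost. The projection onto $\WW$ is in general not Lipschitz, and an intrinsic Lipschitz graph may be nowhere differentiable \cite{JNGV}. The global and the infinitesimal descriptions were matched in the Heisenberg groups in \cite{MSSC}, and for horizontal tangents in homogeneous groups in \cite{IMM}. In arbitrary Carnot groups this was done by Antonelli and Merlo \cite{AMrep}, who built on their structure theory \cite{AMden} for the following notion from \cite{Mer}. The notation is recalled in Section~\ref{sec:prel}.

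\begin{definition}[$\mathscr P_h^c$-rectifiable measures]
A Radon measure $\phi$ on $\GG$ is \emph{$\mathscr P_h^c$-rectifiable} if at $\phi$-almost every $x$
\begin{itemize}
\item[(i)] $0<\Theta^h_*(\phi,x)\le\Theta^{h,*}(\phi,x)<\infty$,
\item[(ii)] $\Tan_h(\phi,x)\subseteq\{\lambda\Sh\llcorner\VV(x):\lambda\ge0\}$ for some $\VV(x)\in Gr_c(h)$.
\end{itemize}
Here $Gr_c(h)$ is the family of complemented homogeneous subgroups of Hausdorff dimension $h$.
\end{definition}

\subsection{Main result}

Let $\GG$ be a Carnot group of Hausdorff dimension $Q$, with any left-invariant homogeneous distance. The next statement, without item 4, is \cite[Theorem 1.1]{AMrep}. It is proved at the end of Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $h\in\{1,\dots,Q\}$ and let $\Gamma\subseteq\GG$ be a Borel set with $\Sh(\Gamma)<\infty$. The following are equivalent.
\begin{enumerate}
\item The measure $\Sh\llcorner\Gamma$ is $\mathscr P_h^c$-rectifiable.
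\item For $\Sh$-almost every $x\in\Gamma$ there is $\VV(x)\in Gr_c(h)$ such that
\[
\Tan(\Sh\llcorner\Gamma,x)=\{\lambda\Sh\llcorner\VV(x):\lambda>0\}.
\]
\item Up to an $\Sh$-null set, $\Gamma$ is covered by countably many compact $h$-dimensional intrinsic Lipschitz graphs $\Gamma_i$, and each $\Gamma_i$ is intrinsically differentiable, with complemented Hausdorff tangent, at $\Sh$-almost all of its points.
\item For $\Sh$-almost every $x\in\Gamma$ there is $\VV(x)\in Gr_c(h)$ such that
\[
\lim_{r\to0}r^{-h}\,\Sh\big(\Gamma\cap B(x,r)\setminus xC_{\VV(x)}(\beta)\big)=0\qquad\text{for every }\beta>0.
\]
\end{enumerate}
When they hold, the subgroups in the four items agree almost everywhere, and for $\Ch$-almost every $x\in\Gamma$
\begin{equation}\label{eq:conclusion}
\Theta^h(\Ch\llcorner\Gamma,x)=1,\qquad r^{-h}T_{x,r}(\Ch\llcorner\Gamma)\rightharpoonup\Ch\llcorner\VV(x)\quad\text{as }r\to0.
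\end{equation}
\end{theorem}

The relation between approximate tangents and items 1--3 is left for future work in \cite{AMrep}. Criteria based on item 4, free of lower density assumptions, are known in Euclidean spaces \cite[Theorem 15.19]{Mat95}, for horizontal tangents \cite{MSSC,IMM}, in the parabolic space \cite{Mat22}, and in low codimension in the Heisenberg groups \cite{Idu}. The removal of the lower density assumption in general Carnot groups is raised again in \cite[Section 1.1]{IM}. To our knowledge item 4 is new in this generality. We include it because it shortens the proof: each of the other items implies it in a few lines, so the real task is to pass from item 4 to \eqref{eq:conclusion}.

We recall how \cite{AMrep} proceeds. For 2.$\Rightarrow$1., Preiss's theory of cones of measures is adapted to obtain asymptotic doubling and a covering by Lipschitz graphs. These graphs are shown to have big projections, and the lower density is bounded by means of a differentiation theorem for projections of truncated cones. For 3.$\Rightarrow$1., this differentiation theorem is combined with a further estimate on projections. The implication 1.$\Rightarrow$3.\ rests on \cite{AMden}. We use none of these results. Besides basic measure theory and the $5r$-covering lemma, we only need the invariant measure on $\GG/\LL$.

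The idea is to select balls in $\GG$, where covering lemmas are available, and to project only afterwards. Take disjoint balls $B(x_i,r_i)$ whose centers lie in thin cones around $\WW$, as seen from one another. In each ball take the disc $x_i(\WW\cap B(0,(1-\eta)r_i))$. These discs have disjoint projections, however different the radii are, and each projection has measure exactly $(1-\eta)^hr_i^h$. This bounds $\sum r_i^h$ with an almost sharp constant (Proposition~\ref{prop:packing}). Applied to the largest balls in which the cone condition fails, the bound gives flat subsets of positive measure (Proposition~\ref{prop:flat}). Applied to balls of low density, it gives lower density close to one (Proposition~\ref{prop:lower}).

Several ingredients are borrowed. The stopping radius and the two-cone argument in Proposition~\ref{prop:flat} come from Federer \cite[3.3.6]{Fed}, see also \cite[Lemma 15.14]{Mat95}. They are adapted in \cite{IMM,Mat22,Idu}, where the covering lemma is applied to cylinders or to their projections. The link between packings and lower densities is due to Taylor and Tricot \cite{TT} and to Saint Raymond and Tricot \cite{ST}. The invariance of the projected measure was observed by Franchi and Serapioni \cite{FS}. Disjointness of the projections of widely separated balls is used in \cite{AMden}, and the comparison of $\Ch$ with the projected measure through centered coverings is used in \cite{AMrep}. What we add is the sharp packing inequality and its double use.

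\section{Preliminaries}\label{sec:prel}

\subsection{Carnot groups}

We refer to \cite{LD} for background. Through the exponential map we identify $\GG$ with its stratified Lie algebra $V_1\oplus\dots\oplus V_\kappa$, so the identity is $0$. The dilation $\delta_r$ is the automorphism that multiplies $V_i$ by $r^i$. The distance $d$ is left-invariant and satisfies $d(\delta_rx,\delta_ry)=r\,d(x,y)$. We set $\|x\|:=d(0,x)$, and we write $B(x,r)$ and $U(x,r)$ for closed and open balls. The distance induces the Euclidean topology, and closed balls are compact.

A \emph{homogeneous subgroup} $\VV$ is a closed subgroup invariant under dilations. It is a linear subspace, it is the direct sum of the spaces $\VV\cap V_i$, and its Hausdorff dimension is $\dim_H\VV=\sum_i i\dim(\VV\cap V_i)$. Lebesgue measure on $\VV$ is a bi-invariant Haar measure, which $\delta_r$ multiplies by $r^{\dim_H\VV}$. For $\beta>0$ we define the closed, dilation-invariant \emph{cone}
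\[
C_\VV(\beta):=\{g\in\GG:\dist(g,\VV)\le\beta\|g\|\}.
\]

\begin{definition}[Hausdorff measures]
Let $\mathscr S^h_\tau(E)$ be the infimum of $\sum r_i^h$ over the countable coverings of $E$ by balls $B(x_i,r_i)$ with $r_i\le\tau$. Let $\mathscr C^h_\tau(E)$ be the same infimum with the constraint $x_i\in E$. The \emph{spherical} and the \emph{centered} Hausdorff measures are
\[
\Sh(E):=\sup_{\tau>0}\mathscr S^h_\tau(E),\qquad \Ch(E):=\sup_{F\subseteq E}\,\sup_{\tau>0}\mathscr C^h_\tau(F).
\]
\end{definition}

Both are Borel measures \cite{Fed,Edg}, and $\Sh\le\Ch\le2^h\Sh$. In particular they have the same null sets, and item 4 is unchanged if $\Sh$ is replaced by $\Ch$.

\begin{lemma}[{$5r$-covering lemma, \cite[2.8.4--2.8.6]{Fed}}]\label{lem:5r}
Every family $\mathscr B$ of closed balls with positive and bounded radii has a countable disjoint subfamily $\{B(x_i,r_i)\}$ with the following properties. Each ball of $\mathscr B$ lies in some $B(x_i,5r_i)$. Moreover, if every point of a set $F$ is the center of arbitrarily small balls of $\mathscr B$, then
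\begin{equation}\label{eq:tail}
F\subseteq\bigcup_{i\le n}B(x_i,r_i)\cup\bigcup_{i>n}B(x_i,5r_i)\qquad\text{for every }n.
\end{equation}
\end{lemma}

\subsection{Densities and tangents of Radon measures}

The facts in this subsection are standard, and we include their short proofs. For a Radon measure $\phi$, the densities $\Theta^h_*(\phi,x)$ and $\Theta^{h,*}(\phi,x)$ are the lower and upper limits of $r^{-h}\phi(B(x,r))$ as $r\to0$. They are Borel functions of $x$, and we write $\Theta^h(\phi,x)$ when they coincide. The next lemma can be found in \cite{ST,Edg,FSSC15}.

\begin{lemma}\label{lem:comparison}
Let $\phi$ be a Radon measure, $E$ a Borel set, and $0<t<\infty$.
\begin{itemize}
\item[(i)] If $\Theta^{h,*}(\phi,\cdot)\le t$ on $E$, then $\phi(E)\le t\,\Ch(E)$.
\item[(ii)] If $\Theta^{h,*}(\phi,\cdot)\ge t$ on $E$, then $\phi(E)\ge t\,\Ch(E)$.
\end{itemize}
\end{lemma}

\begin{proof}
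(i) For $t'>t$, the sets $E_k:=\{x\in E:\phi(B(x,r))\le t'r^h\text{ for all }r<1/k\}$ increase to $E$. Summing over centered coverings of $E_k$ gives $\phi(E_k)\le t'\Ch(E)$.

(ii) We may assume $\phi(E)<\infty$. Let $0<t'<t$, $\tau>0$, $F\subseteq E$, and let $\Omega\supseteq E$ be open with $\phi(\Omega)<\infty$. Apply Lemma~\ref{lem:5r} to the balls $B(x,r)\subseteq\Omega$ with $x\in F$, $5r\le\tau$ and $\phi(B(x,r))\ge t'r^h$. Then $\sum r_i^h\le\phi(\Omega)/t'$, and letting $n\to\infty$ in \eqref{eq:tail} gives $\mathscr C^h_\tau(F)\le\phi(\Omega)/t'$. We conclude by outer regularity.
\end{proof}

We record two consequences. First, let $\dim_H\VV=h$. The Haar measure of $\VV$ that gives mass one to $\VV\cap B(0,1)$ has density one at every point of $\VV$, so it equals $\Ch\llcorner\VV$. Thus
\begin{equation}\label{eq:haar}
\Ch(\VV\cap B(0,r))=r^h,
\end{equation}
and $\Sh\llcorner\VV$ is a positive multiple of $\Ch\llcorner\VV$ by uniqueness of Haar measure. Second, let $E$ be Borel with $\Ch(E)<\infty$. Applying the lemma to $\phi=\Ch\llcorner E$ on the sublevel and superlevel sets of its upper density, we get
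\begin{equation}\label{eq:upper}
\Theta^{h,*}(\Ch\llcorner E,x)=\chi_E(x)\qquad\text{for $\Ch$-almost every }x\in\GG.
\end{equation}

\textbf{From now on $\Gamma$ is a Borel set with $\Sh(\Gamma)<\infty$, and $\mu:=\Ch\llcorner\Gamma$.} For any Borel set $E$, formula \eqref{eq:upper} applied to $\Gamma\setminus E$ yields
\begin{equation}\label{eq:local}
\mu(B(x,r)\setminus E)=o(r^h)\qquad\text{for $\mu$-almost every }x\in E.
\end{equation}

\begin{definition}[Tangent measures]
Set $T_{x,r}\phi(E):=\phi(x\,\delta_rE)$ and $\phi_{x,r}:=r^{-h}T_{x,r}\phi$. The set $\Tan_h(\phi,x)$ consists of the limits of $\phi_{x,r_j}$ with $r_j\to0$. The set $\Tan(\phi,x)$ consists of the nonzero limits of $c_jT_{x,r_j}\phi$ with $c_j>0$ and $r_j\to0$. Limits are Radon measures, and convergence is in duality with $C_c(\GG)$.
\end{definition}

Under this convergence, mass is lower semicontinuous on open sets and upper semicontinuous on compact sets. If $\Theta^{h,*}(\phi,x)<\infty$, then every sequence $\phi_{x,r_j}$ with $r_j\to0$ has a convergent subsequence, and no limit charges $\{0\}$. At a point where \eqref{eq:local} holds, $\mu_{x,r}$ and $(\mu\llcorner E)_{x,r}$ have the same limits.

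\begin{lemma}\label{lem:approx}
Let $\Theta^{h,*}(\phi,x)<\infty$ and let $\VV$ be a homogeneous subgroup. Then $\phi(B(x,r)\setminus xC_\VV(\beta))=o(r^h)$ for every $\beta>0$ if and only if every element of $\Tan_h(\phi,x)$ is supported in $\VV$.
\end{lemma}

\begin{proof}
The first condition says that $\phi_{x,r}(B(0,R)\setminus C_\VV(\beta))\to0$ for all $R,\beta>0$. It implies the second because the open sets $U(0,R)\setminus C_\VV(\beta)$ exhaust $\GG\setminus\VV$. Conversely, the closure of $B(0,R)\setminus C_\VV(\beta)$ is compact and meets $\VV$ at most in $0$. Under the second condition it is therefore null for every element of $\Tan_h(\phi,x)$.
\end{proof}

The next proof is the usual one, compare \cite[Proposition 3.4]{DL}.

\begin{lemma}\label{lem:dominated}
For $\mu$-almost every $x$, every $\nu\in\Tan_h(\mu,x)$ satisfies $\nu\le\Ch$.
\end{lemma}

\begin{proof}
By \eqref{eq:upper} and Egorov's theorem, $\mu$ is carried by countably many Borel sets $E$ such that $\mu(B(y,s))\le(1+o(1))s^h$ as $s\to0$, uniformly for $y\in E$. Let $x\in E$ satisfy \eqref{eq:local}, let $\mu_{x,r_j}\rightharpoonup\nu$, and let $z\in\supp\nu$. Since $(\mu\llcorner E)_{x,r_j}\rightharpoonup\nu$ as well, there are $y_j\in E$ with $\delta_{1/r_j}(x^{-1}y_j)\to z$. Hence, for $0<s<s'$,
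\[
\nu(U(z,s))\le\liminf_{j\to\infty}r_j^{-h}\mu(B(y_j,s'r_j))\le(s')^h.
\]
So $\Theta^{h,*}(\nu,\cdot)\le1$ on $\supp\nu$, and Lemma~\ref{lem:comparison}(i) applies.
\end{proof}

\subsection{Splittings and intrinsic graphs}

A homogeneous subgroup $\WW$ is \emph{complemented} if there is a homogeneous subgroup $\LL$ with $\GG=\WW\cdot\LL$ and $\WW\cap\LL=\{0\}$. In this case every $g$ factors uniquely as $g=P_\WW(g)P_\LL(g)$ with $P_\WW(g)\in\WW$ and $P_\LL(g)\in\LL$. The two projections are continuous and commute with dilations, and $\dim_H\WW+\dim_H\LL=Q$, see \cite[Section 2]{FS}. Given such a splitting with $\dim_H\WW=h$, we define for compact $E\subseteq\GG$
\[
m(E):=\Ch(P_\WW(E))<\infty.
\]

\begin{lemma}\label{lem:invariance}
We have $m(x\,\delta_rE)=r^hm(E)$ for every $x\in\GG$ and $r>0$.
\end{lemma}

\begin{proof}
Homogeneity is clear. Since $\GG$ and $\LL$ are unimodular, $\GG/\LL$ carries a nonzero $\GG$-invariant Radon measure \cite[Section 2.6]{Fol}. The map $w\mapsto w\LL$ is a homeomorphism from $\WW$ onto $\GG/\LL$ that commutes with left translations by $\WW$. It therefore identifies this measure with a multiple of the Haar measure $\Ch\llcorner\WW$. Up to a constant, $m(E)$ is thus the invariant measure of the image of $E$ in $\GG/\LL$.
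\end{proof}

\begin{definition}[Intrinsic Lipschitz and differentiable graphs]
A set $K$ is an \emph{$h$-dimensional intrinsic Lipschitz graph} if there are a splitting $\GG=\WW\cdot\LL$ with $\dim_H\WW=h$, a map $\varphi:A\subseteq\WW\to\LL$, and $\alpha>0$ such that $K=\{a\varphi(a):a\in A\}$ and
\begin{equation}\label{eq:lip}
\|P_\LL(g)\|\le\alpha\|P_\WW(g)\|\qquad\text{whenever $g=x^{-1}y$ with $x,y\in K$.}
\end{equation}
It is \emph{intrinsically differentiable} at $x\in K$ if there is a homogeneous subgroup $\VV(x)$, the \emph{Hausdorff tangent}, such that for every $R>0$ the sets $\delta_{1/r}(x^{-1}K)\cap B(0,R)$ converge to $\VV(x)\cap B(0,R)$ in the Hausdorff distance as $r\to0$.
\end{definition}

Condition \eqref{eq:lip} alone makes $K$ a graph. Indeed, if $P_\WW(x)=P_\WW(y)$ then $x^{-1}y\in\LL$, and \eqref{eq:lip} gives $x=y$. If $K$ is compact, then $A$ is compact and $\varphi$ is continuous.

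\section{From approximate tangents to $\mathscr P$-rectifiability}\label{sec:main}

We first prove the packing inequality. We then use it to show that item 4 implies \eqref{eq:conclusion}, and we finish with the proof of Theorem~\ref{thm:main}.

\subsection{The packing inequality}

Fix a splitting $\GG=\WW\cdot\LL$ with $\dim_H\WW=h$, and a number $0<\eta\le1/2$. All the geometry we need is contained in the following lemma.

\begin{lemma}\label{lem:cones}
There are $\varepsilon,\beta\in(0,1)$, depending on $\eta$ and on the splitting, with the following properties.
\begin{itemize}
\item[(i)] If $gv=w\ell$ with $g\in C_\WW(\varepsilon)$, $v,w\in\WW$ and $\ell\in\LL$, then $\|\ell\|\le\eta\max\{\|v\|,\|w\|\}$.
\item[(ii)] If $y\notin xC_\WW(\varepsilon)$, then $xC_\WW(\beta)$ and $yC_\WW(\beta)$ have no common point in $B(x,10\,d(x,y))$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If no $\varepsilon$ works, there are relations $g_kv_k=w_k\ell_k$ with $g_k\in C_\WW(1/k)$ and $\|\ell_k\|>\eta\max\{\|v_k\|,\|w_k\|\}$. After dilating we may assume $\|\ell_k\|=1$. Then all four sequences are bounded, and along a subsequence we obtain $gv=w\ell$ with $g,v,w\in\WW$. So $\ell\in\WW\cap\LL$ and $\|\ell\|=1$, which is impossible.

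(ii) Fix $\varepsilon$ as in (i), and suppose that no $\beta$ works. After translating and dilating we find $y_k$ with $\|y_k\|=1$ and $\dist(y_k,\WW)>\varepsilon$, and $z_k\in B(0,10)$ with $z_k,\,y_k^{-1}z_k\in C_\WW(1/k)$. Along a subsequence we obtain $z\in\WW$ and $y^{-1}z\in\WW$, hence $y\in\WW$. This contradicts $\dist(y,\WW)\ge\varepsilon$.
\end{proof}

\begin{definition}[Flat sets]
A set $K$ is \emph{$\eta$-flat} if, for some splitting $\GG=\WW\cdot\LL$ with $\dim_H\WW=h$ and some $\varepsilon$ as in Lemma~\ref{lem:cones}(i), we have $K\subseteq xC_\WW(\varepsilon)$ for every $x\in K$. When a flat set is given, $m$ refers to this splitting.
\end{definition}

Taking $v=0$ in Lemma~\ref{lem:cones}(i), we see that every $g\in C_\WW(\varepsilon)$ satisfies
\begin{equation}\label{eq:flat}
\|P_\LL(g)\|\le\eta\|P_\WW(g)\|,\qquad\text{and hence}\qquad(1-\eta)\|P_\WW(g)\|\le\|g\|.
\end{equation}
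In particular, an $\eta$-flat set is an $h$-dimensional intrinsic Lipschitz graph.

\begin{proposition}[Packing inequality]\label{prop:packing}
Let $B(x_i,r_i)$ be countably many disjoint balls contained in a compact set $E$, and assume that their centers form an $\eta$-flat set. Then
\[
(1-\eta)^h\sum_i r_i^h\le m(E).
\]
\end{proposition}

\begin{proof}
Let $D_i:=x_i\big(\WW\cap B(0,(1-\eta)r_i)\big)\subseteq E$. By Lemma~\ref{lem:invariance} and \eqref{eq:haar}, $m(D_i)=(1-\eta)^hr_i^h$. It is therefore enough to show that the compact sets $P_\WW(D_i)$ are disjoint.

Suppose that $P_\WW(D_i)$ meets $P_\WW(D_j)$, where $i\ne j$ and $r_j\le r_i$. Then $x_jv=x_iw\ell$ for some $\ell\in\LL$ and $v,w\in\WW$ with $\|v\|\le(1-\eta)r_j$ and $\|w\|\le(1-\eta)r_i$. Lemma~\ref{lem:cones}(i), applied to $g=x_i^{-1}x_j$, gives $\|\ell\|\le\eta r_i$. Thus $d(x_i,x_jv)=\|w\ell\|\le r_i$, and the point $x_jv$ lies in both $B(x_i,r_i)$ and $B(x_j,r_j)$. This is a contradiction.
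\end{proof}

\subsection{From approximate tangents to flat sets}

\begin{proposition}\label{prop:flat}
Assume item 4 of Theorem~\ref{thm:main}, and let $0<\eta\le1/2$. Then $\mu$-almost all of $\Gamma$ is covered by countably many compact $\eta$-flat subsets of $\Gamma$.
\end{proposition}

\begin{proof}
Since $\mu$ is finite, by exhaustion it suffices to find a compact $\eta$-flat set of positive measure inside any Borel set $F\subseteq\Gamma$ with $\mu(F)>0$.

\emph{Step 1: reduction to one subgroup.} For each $\WW\in Gr_c(h)$ fix a complement $\LL$ and constants $\varepsilon,\beta$ as in Lemma~\ref{lem:cones}, and set $\lambda:=\big(8\cdot42^h\,m(B(0,1))\big)^{-1}$. For $k\in\mathbb N$ let
\[
E(\WW,k):=\big\{x\in\GG:\mu\big(U(x,r)\setminus xC_\WW(\beta)\big)\le\lambda r^h\text{ for all }0<r<1/k\big\}.
\]
This set is closed by Fatou's lemma, because $U(0,r)\setminus C_\WW(\beta)$ is open.

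Let $d_\GG(\VV,\WW)$ be the Hausdorff distance between $\VV\cap B(0,1)$ and $\WW\cap B(0,1)$. If $d_\GG(\VV,\WW)<\beta/3$, then $C_\VV(\beta/3)\subseteq C_\WW(\beta)$. Indeed, a point of norm one in $C_\VV(\beta/3)$ is within $\beta/3$ of some $v\in\VV\cap B(0,2)$, and $\dist(v,\WW)\le2d_\GG(\VV,\WW)$. Hence, by item 4, $d_\GG(\VV(x),\WW)<\beta/3$ implies $x\in E(\WW,k)$ for some $k$.

The metric space $(Gr_c(h),d_\GG)$ is separable, since it embeds in the space of compact subsets of $B(0,1)$. So it is covered by countably many of the balls $\{\VV:d_\GG(\VV,\WW)<\beta/3\}$, where $\beta$ depends on $\WW$. Consequently, for some $\WW$ and $k$, the set $F\cap E(\WW,k)$ contains a compact set $E_0$ of positive measure. By \eqref{eq:upper} there are $a\in E_0$ and $0<\rho<1/(14k)$ such that
\[
E:=E_0\cap B(a,\rho)\qquad\text{satisfies}\qquad\mu(E)\ge\rho^h/2.
\]

\emph{Step 2: the stopping radius.} The set $K:=\{x\in E:E\subseteq xC_\WW(\varepsilon)\}$ is compact and $\eta$-flat. We show that $\mu(E\setminus K)\le\rho^h/4$, which will finish the proof. For $x\in E\setminus K$ define
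\[
r(x):=\sup\{d(x,y):y\in E\setminus xC_\WW(\varepsilon)\}\in(0,2\rho],
\]
and pick $y\in E\setminus xC_\WW(\varepsilon)$ with $d(x,y)\ge r(x)/2$. By Lemma~\ref{lem:cones}(ii), each point of $B(x,5r(x))$ lies outside $xC_\WW(\beta)$ or outside $yC_\WW(\beta)$. This ball is contained in both $U(x,7r(x))$ and $U(y,7r(x))$. Since $x,y\in E(\WW,k)$ and $7r(x)<1/k$, we get
\begin{equation}\label{eq:light}
\mu\big(B(x,5r(x))\big)\le2\lambda\,(7r(x))^h.
\end{equation}

By Lemma~\ref{lem:5r} there are disjoint balls $B(x_i,r_i)\subseteq B(a,3\rho)$, with $x_i\in E\setminus K$ and $r_i=r(x_i)$, such that the balls $B(x_i,5r_i)$ cover $E\setminus K$. For $j\ne i$ we have $d(x_i,x_j)>r(x_i)$, so $x_j\in x_iC_\WW(\varepsilon)$ by the definition of $r(x_i)$. The centers thus form an $\eta$-flat set. Proposition~\ref{prop:packing} and Lemma~\ref{lem:invariance} give
\[
\sum_i r_i^h\le2^hm(B(a,3\rho))=(6\rho)^hm(B(0,1)).
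\]
Together with \eqref{eq:light}, this yields $\mu(E\setminus K)\le2\lambda\,(42\rho)^hm(B(0,1))=\rho^h/4$.
\end{proof}

\subsection{From flat sets to unit density}

\begin{proposition}\label{prop:lower}
Let $K\subseteq\Gamma$ be compact and $\eta$-flat. Then $\Theta^h_*(\mu,x)\ge(1-\eta)^{2h}$ for $\mu$-almost every $x\in K$.
\end{proposition}

\begin{proof}
Let $0<t<(1-\eta)^{2h}$, and let $F\subseteq K$ be a compact set on which $\Theta^h_*(\mu,\cdot)<t$. By inner regularity it suffices to prove that $\mu(F)=0$.

For $x\in F$, the second inequality in \eqref{eq:flat} shows that $P_\WW$ maps $x^{-1}(F\cap B(x,r))$ into $B(0,r/(1-\eta))$. Hence $m(F\cap B(x,r))\le(1-\eta)^{-h}r^h$, by Lemma~\ref{lem:invariance} and \eqref{eq:haar}. Summing over centered coverings of $F$, we obtain
\begin{equation}\label{eq:cover}
m(F)\le(1-\eta)^{-h}\mu(F).
\end{equation}

Now let $\tau>0$ and $F_\tau:=\{z:\dist(z,F)\le\tau\}$. Apply Lemma~\ref{lem:5r} to the balls $B(x,r)$ with $x\in F$, $r\le\tau$ and $\mu(B(x,r))\le tr^h$. By Proposition~\ref{prop:packing}, the selected balls satisfy $\sum r_i^h\le(1-\eta)^{-h}m(F_\tau)<\infty$. The tails of this series tend to zero, so by \eqref{eq:tail} the selected balls cover $\Sh$-almost all of $F$. Therefore
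\[
\mu(F)\le t\sum_i r_i^h\le t(1-\eta)^{-h}m(F_\tau).
\]
As $\tau\downarrow0$, the compact sets $P_\WW(F_\tau)$ decrease to $P_\WW(F)$, so $m(F_\tau)\to m(F)$. With \eqref{eq:cover} we get $\mu(F)\le t(1-\eta)^{-2h}\mu(F)$, and so $\mu(F)=0$.
\end{proof}

\begin{proposition}\label{prop:blowup}
Item 4 of Theorem~\ref{thm:main} implies \eqref{eq:conclusion} for $\mu$-almost every $x$.
\end{proposition}

\begin{proof}
Propositions~\ref{prop:flat} and \ref{prop:lower}, applied along a sequence $\eta\to0$, give $\Theta^h_*(\mu,\cdot)\ge1$ almost everywhere. By \eqref{eq:upper}, $\Theta^h(\mu,\cdot)=1$ almost everywhere.

Fix a point $x$ of density one at which item 4 and Lemma~\ref{lem:dominated} hold, and let $\nu\in\Tan_h(\mu,x)$. By Lemmas~\ref{lem:approx} and \ref{lem:dominated}, $\nu\le\Ch\llcorner\VV(x)$. On the other hand, for every $s>0$,
\[
\nu(B(0,s))\ge\lim_{r\to0}\mu_{x,r}(B(0,s))=s^h=\Ch(\VV(x)\cap B(0,s)).
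\]
So $\nu=\Ch\llcorner\VV(x)$. All subsequential limits of $\mu_{x,r}$ coincide, and the convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\phi:=\Sh\llcorner\Gamma$. Then $\phi=f\mu$ for a Borel function $f$ with $2^{-h}\le f\le1$. By \eqref{eq:upper}, $\phi$ has finite upper density almost everywhere. We show that each of the first three items is equivalent to the fourth.

\medskip
\noindent\textbf{1.$\Rightarrow$4.\ and 2.$\Rightarrow$4.} Under either assumption, at almost every $x$ every nonzero element of $\Tan_h(\phi,x)$ is a multiple of $\Sh\llcorner\VV(x)$. Apply Lemma~\ref{lem:approx}.

\medskip
\noindent\textbf{3.$\Rightarrow$4.} Let $\Gamma_i$ be a graph with respect to $\GG=\WW\cdot\LL$. Consider a point $x\in\Gamma\cap\Gamma_i$ with a complemented Hausdorff tangent $\VV(x)$, at which $\Theta^{h,*}(\mu,x)=1$ and both Lemma~\ref{lem:dominated} and \eqref{eq:local}, with $E=\Gamma_i$, hold. Almost every point of $\Gamma\cap\Gamma_i$ is of this kind. Each $\nu\in\Tan_h(\mu,x)$ is a limit of measures carried by sets $\delta_{1/r_j}(x^{-1}\Gamma_i)$, so it is supported in $\VV(x)$. By Lemma~\ref{lem:approx}, the limit in item 4 vanishes.

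It remains to check that $\dim_H\VV(x)=h$. Since the upper density is positive, some $\nu\in\Tan_h(\mu,x)$ is nonzero. As $\nu\le\Ch\llcorner\VV(x)$, we get $\dim_H\VV(x)\ge h$. The inequality in \eqref{eq:lip} is preserved by dilations and limits, so it holds for all $g\in\VV(x)$. Hence $\VV(x)\cap\LL=\{0\}$, and counting dimensions in each layer gives $\dim_H\VV(x)\le Q-\dim_H\LL=h$.

\medskip
\noindent\textbf{4.$\Rightarrow$1.\ and 4.$\Rightarrow$2.} Applying \eqref{eq:local} to the sets $\{|f-q|\le1/k\}$, with $q\in\mathbb Q$ and $k\in\mathbb N$, we see that $\int_{B(x,r)}|f-f(x)|\,d\mu=o(r^h)$ at almost every $x$. By Proposition~\ref{prop:blowup}, at almost every $x$ we then have
\[
\Theta^h(\phi,x)=f(x)>0,\qquad\phi_{x,r}\rightharpoonup f(x)\,\Ch\llcorner\VV(x).
\]
The limit is a positive multiple of $\Sh\llcorner\VV(x)$. This proves item 1, and it shows that all positive multiples of $\Sh\llcorner\VV(x)$ belong to $\Tan(\phi,x)$. Conversely, suppose that $c_jT_{x,r_j}\phi=c_jr_j^h\,\phi_{x,r_j}$ converges to $\nu\ne0$. Testing with a nonnegative function in $C_c(\GG)$ that is positive at $0$, we find that $c_jr_j^h$ has a finite limit. So $\nu$ is one of these multiples, and item 2 holds.

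\medskip
\noindent\textbf{4.$\Rightarrow$3.} By Proposition~\ref{prop:blowup}, the closed sets $\{y:\mu(B(y,s))\ge s^h/2\text{ for all }s<1/k\}$, $k\in\mathbb N$, cover almost all of $\Gamma$. Intersect them with the sets given by Proposition~\ref{prop:flat} for $\eta=1/2$. We obtain countably many compact $h$-dimensional intrinsic Lipschitz graphs $K\subseteq\Gamma$ that cover almost all of $\Gamma$.

Fix one of them, and a point $x\in K$ at which \eqref{eq:conclusion} and \eqref{eq:local}, with $E=K$, hold. Set $K_r:=\delta_{1/r}(x^{-1}K)$ and fix $R>0$. We claim that $K_r\cap B(0,R)\to\VV(x)\cap B(0,R)$ in the Hausdorff distance.

Suppose that $r_j\to0$, $z_j\in K_{r_j}\cap B(0,R)$ and $z_j\to z$. By the choice of $K$, for every $s>0$,
\[
\Ch(\VV(x)\cap B(z,2s))\ge\limsup_{j\to\infty}\mu_{x,r_j}(B(z_j,s))\ge s^h/2.
\]
So $z\in\VV(x)\cap B(0,R)$. In the other direction, let $v\in\VV(x)\cap B(0,R)$ and $s>0$. The open set $U(v,s)\cap U(0,R)$ contains $\delta_tv$ for $t<1$ close to $1$, so it has positive $\Ch\llcorner\VV(x)$-measure. Since $(\mu\llcorner K)_{x,r}\rightharpoonup\Ch\llcorner\VV(x)$, it meets $K_r$ for all small $r$. These two facts and the compactness of $B(0,R)$ prove the claim. Thus $\VV(x)\in Gr_c(h)$ is the Hausdorff tangent of $K$ at almost every $x\in K$.

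\medskip
Finally, we have seen that the subgroup given by any of items 1--3 satisfies item 4 almost everywhere. By Proposition~\ref{prop:blowup}, \eqref{eq:conclusion} holds with this subgroup. Since the limit in \eqref{eq:conclusion} determines $\VV(x)$, the subgroups in the four items agree almost everywhere.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AMden} G. Antonelli and A. Merlo, \emph{On rectifiable measures in Carnot groups: existence of density}, J. Geom. Anal. 32 (2022). arXiv:2009.13941.

\bibitem{AMrep} G. Antonelli and A. Merlo, \emph{On rectifiable measures in Carnot groups: representation}, Calc. Var. Partial Differential Equations 61 (2022), Paper No. 7. arXiv:2104.00335.

\bibitem{DL} C. De Lellis, \emph{Rectifiable sets, densities and tangent measures}, European Mathematical Society, 2008.

\bibitem{Edg} G. A. Edgar, \emph{Centered densities and fractal measures}, New York J. Math. 13 (2007), 33--87.

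\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{Fol} G. B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.

\bibitem{FS} B. Franchi and R. Serapioni, \emph{Intrinsic Lipschitz graphs within Carnot groups}, J. Geom. Anal. 26 (2016), 1946--1994.

\bibitem{FSSC01} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Rectifiability and perimeter in the Heisenberg group}, Math. Ann. 321 (2001), 479--531.

\bibitem{FSSC15} B. Franchi, R. Serapioni and F. Serra Cassano, \emph{Area formula for centered Hausdorff measures in metric spaces}, Nonlinear Anal. 126 (2015), 218--233.

\bibitem{Idu} K. O. Idu, \emph{On rectifiability in Heisenberg groups without a lower density condition}, arXiv:2509.07212.

\bibitem{IMM} K. O. Idu, V. Magnani and F. P. Maiale, \emph{Characterizations of $k$-rectifiability in homogeneous groups}, J. Math. Anal. Appl. 500 (2021). arXiv:2009.03991.

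\bibitem{IM} K. O. Idu and F. P. Maiale, \emph{$C^{m,\alpha}$-rectifiability in Carnot groups}, arXiv:2611.30960.

\bibitem{JNGV} A. Julia, S. Nicolussi Golo and D. Vittone, \emph{Nowhere differentiable intrinsic Lipschitz graphs}, Bull. Lond. Math. Soc. 53 (2021). arXiv:2101.02985.

\bibitem{LD} E. Le Donne, \emph{A primer on Carnot groups: homogenous groups, Carnot--Carath\'eodory spaces, and regularity of their isometries}, Anal. Geom. Metr. Spaces 5 (2017), 116--137.

\bibitem{Mat95} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem{Mat22} P. Mattila, \emph{Parabolic rectifiability, tangent planes and tangent measures}, Ann. Fenn. Math. 47 (2022). arXiv:2103.16401.

\bibitem{MSSC} P. Mattila, R. Serapioni and F. Serra Cassano, \emph{Characterizations of intrinsic rectifiability in Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 9 (2010), 687--723.

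\bibitem{Mer} A. Merlo, \emph{Marstrand--Mattila rectifiability criterion for $1$-codimensional measures in Carnot groups}, Anal. PDE 16 (2023). arXiv:2007.03236.

\bibitem{Pre} D. Preiss, \emph{Geometry of measures in $\mathbb R^n$: distribution, rectifiability, and densities}, Ann. of Math. (2) 125 (1987), 537--643.

\bibitem{ST} X. Saint Raymond and C. Tricot, \emph{Packing regularity of sets in $n$-space}, Math. Proc. Cambridge Philos. Soc. 103 (1988), 133--145.

\bibitem{TT} S. J. Taylor and C. Tricot, \emph{Packing measure, and its evaluation for a Brownian path}, Trans. Amer. Math. Soc. 288 (1985), 679--699.

\end{thebibliography}

\end{document}
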